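\documentclass[12pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bf}{\thesubsection.}{3pt}{}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}{Example}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
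\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{{\bf The completion of the hyperbolic space\\ of convex bodies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second intrinsic volume defines a hyperbolic metric on the homothety classes of convex bodies of all dimensions, and Debin and Fillastre asked for its completion. We show that the answer stated by Long misses a dense set of points, and we determine the completion. Its points are the Gaussian bounded convex bodies equipped with a concave \emph{roof}, or equivalently the suprema of non-negatively shifted Gaussian processes. Modulo rotations the completion is proper, and we find the dimension needed to approximate its points, up to a logarithmic factor in the exponent. Finally, we extend all intrinsic volumes to the completion, express them in Malliavin calculus, and settle the equality case of their Brunn--Minkowski inequalities.
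\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Spaces of flat figures often carry a hyperbolic metric whose Lorentzian form is an area. This was observed by Thurston for flat spheres \cite{Thu98} and by Bavard and Ghys for polygons \cite{BG92}. Debin and Fillastre \cite{DF22} proved that the formula
\[
\cosh d_{\mathbb H}([K],[L])=\frac{V_2(K,L)}{\sqrt{V_2(K)V_2(L)}},
\]
where $V_2$ is the second intrinsic volume, embeds the homothety classes of convex bodies of $\R^n$ of dimension at least $2$ into an infinite-dimensional hyperbolic space. The formula does not depend on $n$, so one can consider bodies of all dimensions together. The resulting space is not complete, and they asked for a description of its completion.

Long \cite{Lon23} brought Gaussian analysis to this question. Let $X$ be an isonormal Gaussian process on a separable infinite-dimensional real Hilbert space $\cH$. Fix an orthonormal basis $(e_i)$ and write $X_i=X_{e_i}$. A non-empty closed convex set $K\subset\cH$ is a \emph{Gaussian bounded (GB) convex body} if its support function $h_K=\esssup_{v\in K}X_v$ is integrable. Extending a formula of Chevet for polytopes \cite{Che76}, Long shows that $h_K$ belongs to the Sobolev space $\D^{1,2}$ of Malliavin calculus and that
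\begin{equation}\label{eq:V2}
V_2(K,L)=\pi\beta(h_K,h_L),\qquad \beta(\phi,\psi):=\E\big[\phi\psi-(D\phi,D\psi)\big]
\end{equation}
\cite[Theorem 1.2]{Lon23}. Let $J_m$ be the projection onto the $m$-th Wiener chaos, and put
\[
|\phi|_*^2:=\sum_{m\geq2}(m-1)\|J_m\phi\|_2^2=(\E\phi)^2-\beta(\phi,\phi),\qquad \widehat\phi:=\frac{\phi-J_1\phi}{\E\phi}.
\]
The functions $\phi\in\D^{1,2}$ with $\E\phi=1$, $J_1\phi=0$ and $|\phi|_*<1$ form a Klein model of the hyperbolic space $\mathbb H^\infty_\R$. The map $\iota([K])=\widehat h_K$ embeds into it the set $\K_2$ of homothety classes of GB convex bodies of dimension at least $2$. The centre $O$ of the model, the constant $1$, is the limit of the Euclidean balls $B^n$. Finite-dimensional bodies are dense in $\K_2$, so the question is to describe $\overline{\iota(\K_2)}$.

According to \cite[Theorem 1.4]{Lon23}, this closure is the geodesic convex hull $\co(\iota(\K_2)\cup\{O\})$, so that every limit comes from a function $h_K+a$ with $a\geq0$ constant. That statement is not correct. The cones with apex $e_1$ and base $n^{-1/2}B^n\subset e_1^\perp$ converge to the point given by $\max(X_1,1)$, which is not of this form (Example \ref{exm:cone}). A thin ball of large dimension does turn into a constant in the limit, but different balls can be attached to different points of a body. The constant must therefore be replaced by a function.

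\begin{mydef}
Let $K$ be a GB convex body and let $c:K\to[0,\infty)$ be bounded and concave. Put $h_{K,c}:=\esssup_{v\in K}(X_v+c(v))$. We call $c$ a \textbf{roof}, and $(K,c)$ a \textbf{roofed body}, if for every $v\in K$
\begin{equation}\label{eq:roof}
c(v)=\lim_{r\to0}\E\Big[\esssup_{w\in K,\ \|w-v\|\leq r}\big(X_w+c(w)\big)\Big].
\end{equation}
The homothety $v\mapsto\lambda v+w$ acts on roofed bodies by moving $K$ and multiplying the heights by $\lambda$.
\end{mydef}

If $K$ is finite-dimensional, or more generally Gaussian continuous, then \eqref{eq:roof} just says that $c$ is upper semicontinuous (Remark \ref{rem:osc}). Call a function $f:\R^n\to\R$ \textbf{admissible} if it is convex and $f(\lambda x)\leq\lambda f(x)$ for all $x$ and all $\lambda\geq1$. Our main result identifies the limits of support functions.

\begin{theorem}\label{thm:cone}
For an integrable random variable $\phi$, the following are equivalent:
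\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\phi$ is a limit in $L^1$ of support functions of GB convex bodies;
\item $\phi$ is a limit in $\D^{1,2}$ of support functions of polytopes;
\item $\phi=\sup_{i\geq1}(X_{v_i}+c_i)$ for some $v_i\in\cH$ and $c_i\geq0$;
\item for every $n$, $\E[\phi\mid X_1,\dots,X_n]$ is an admissible function of $(X_1,\dots,X_n)$;
\item $\phi=h_{K,c}$ for a roofed body $(K,c)$.
\end{enumerate}
The roofed body in (v) is unique.
\end{theorem}

We denote this cone of random variables by $\cC$, and put $\cC_1=\{\phi\in\cC:\E\phi=1,\ J_1\phi=0\}$. The question of Debin and Fillastre has the following answer.

\begin{theorem}\label{thm:completion}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The completion $\overline{\iota(\K_2)}$ consists exactly of the points $\widehat h_{K,c}$, where $(K,c)$ is a roofed body with $\dim K\geq2$ or $c\not\equiv0$. Two roofed bodies give the same point if and only if they are homothetic.
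\item Its Gromov boundary consists exactly of the homothety classes of segments. The completion and its boundary together form $\cC_1$.
\item The set $\iota(\K_2)$ is residual in the completion. However, the complement of $\co(\iota(\K_2)\cup\{O\})$ is dense in the completion.
\end{enumerate}
\end{theorem}

The implication (iii)$\Rightarrow$(i) in Theorem \ref{thm:cone} rests on a known device: Vitale \cite{Vit00} simulates constants by suprema of centred Gaussian variables. In the other direction, De, Nadimpalli, O'Donnell and Servedio \cite{DNOS} approximate any $h_K$ by a finite shifted maximum of bounded size. Nadimpalli \cite{Nad26} shows that $\exp(O(\eps^{-2}))$ terms give an $L^2$ error of $\eps\,\E h_K$, and that this is optimal. These results do not identify the limits, and they do not control the gradients, which enter the hyperbolic distance. For (b), compare \cite[Corollary 3.5]{Lon23}, whose proof shows that the segments inject into the boundary.

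Next we measure how well the completion is approximated in a fixed dimension. Let $d(\eps)$ be the least $d$ such that every $\phi\in\cC_1$ satisfies $|\phi-\widehat h_L|_*\leq\eps$ for some convex body $L$ of dimension at most $d$. Recall that $|\cdot|_*$ and $d_{\mathbb H}$ are bi-Lipschitz equivalent on every bounded subset of $\mathbb H^\infty_\R$.

\begin{theorem}\label{thm:dim}
There is an absolute constant $C$ such that, for all small $\eps>0$,
\[
\tfrac14\exp\big(\tfrac18\eps^{-2}\big)\leq d(\eps)\leq\exp\big(C\eps^{-2}\log^2(1/\eps)\big).
\]
Consequently, for every sequence $(\phi_j)$ in $\cC_1$ there are $U_j\in O(\cH)$ such that $(U_j\phi_j)$ has a convergent subsequence. In particular, the space of similarity classes of all convex bodies of dimension at least $2$, with the quotient distance, has a proper completion.
\end{theorem}

In each fixed dimension, properness is due to Debin and Fillastre \cite{DF22}. The exponent $2$ is optimal by the lower bound, but we do not know whether the logarithmic factor can be removed. The proof also gives an $L^1$ error $\eps$ in dimension $\exp(C\eps^{-1}\log^2(1/\eps))$ (Proposition \ref{prop:approx}). This is smaller than the dimension $\exp(O(\eps^{-2}))$ obtained by counting the points in \cite{Nad26}.

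Finally, Long asks whether \eqref{eq:V2} has an analogue for the higher intrinsic volumes, and characterises the equality case of the Alexandrov--Fenchel inequality for $V_2$ \cite[Theorem 1.3]{Lon23}. We treat all degrees, on the whole of $\cC$. Let $\delta$ be the divergence operator and $(T_t)$ the Ornstein--Uhlenbeck semigroup. Put $p_1(\phi)=\phi-\delta D\phi$ and $p_j(\phi)=\tr\big((D^2\phi)^j\big)$ for $j\geq2$.

\begin{theorem}\label{thm:Vk}
For every $k\geq2$, the intrinsic volume $V_k$ extends uniquely to an $L^1$-continuous function on $\cC$, with the following properties.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every $\phi\in\cC$,
\[
V_k(\phi)=\frac{(2\pi)^{k/2}}{k!}\lim_{t\to0}\E\Big[\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\prod_{z\text{ cycle of }\sigma}p_{|z|}(T_t\phi)\Big].
\]
If $\phi\in\D^{2,k}$, one may put $t=0$.
\item If $\phi,\psi\in\cC$ satisfy $V_k(\phi),V_k(\psi)>0$, then $V_k(\phi+\psi)^{1/k}\geq V_k(\phi)^{1/k}+V_k(\psi)^{1/k}$, with equality if and only if $\phi=\lambda\psi+X_v$ for some $\lambda>0$ and $v\in\cH$. In particular, two GB convex bodies of dimension at least $k$ give equality if and only if they are homothetic.
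\end{enumerate}
\end{theorem}

For $k=2$ these are the two results of Long just quoted. Mixed volumes of GB convex bodies were studied by Dospolova \cite{Dos23}. In finite dimension (b) is classical \cite[Chapter 7]{Sch14}; see \cite{SvH23,XZ26} for Alexandrov--Fenchel equalities with general reference bodies, which we do not consider.

\subsection*{Organisation of the article.} Sections \ref{sec:tools} and \ref{sec:adm} collect Gaussian and convex preliminaries. Section \ref{sec:closed} shows that shifted suprema form a closed cone, and Section \ref{sec:roofs} parametrises it by roofs. Theorems \ref{thm:cone} and \ref{thm:completion} are proved in Section \ref{sec:completion}, Theorem \ref{thm:Vk} in Section \ref{sec:Vk}, and Theorem \ref{thm:dim} in Section \ref{sec:dim}.

\section{Shifted suprema and roofed bodies}

\subsection{Gaussian tools.}\label{sec:tools}
The underlying $\sigma$-algebra is generated by $X$, and inequalities between random variables hold almost surely. We identify $\R^n$ with $\mathrm{span}(e_1,\dots,e_n)$, write $\Pi_n$ for the projection onto it, and put $\cF_n=\sigma(X_1,\dots,X_n)$. A function $f$ on $\R^n$ is identified with the random variable $f(X_1,\dots,X_n)$. The letter $C$ denotes absolute constants.

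Recall that $\E\|D\phi\|^2=\sum_m m\|J_m\phi\|_2^2$, that $J_1\phi=X_{\E D\phi}$, and that $T_t=\sum_me^{-mt}J_m$. On $\R^n$ we have Mehler's formula $T_tf(x)=\E f(e^{-t}x+\sqrt{1-e^{-2t}}Z)$, with $Z$ a standard Gaussian vector. We use the following standard facts \cite{Nua06,LT91,Jan97}.
\begin{enumerate}[label=(G\arabic*),itemsep=0pt]
\item\label{G1} $\operatorname{Var}\phi\leq\E\|D\phi\|^2$. If $\|D\phi\|\leq R$, then $\E e^{\lambda(\phi-\E\phi)}\leq e^{\lambda^2R^2/2}$ for all real $\lambda$.
\item\label{G2} Let $\phi_j\to\phi$ in $L^1$, and let all $D\phi_j$ take values in a bounded closed convex set $K$. Then $\phi\in\D^{1,2}$ and $D\phi\in K$. (This follows from \ref{G1}, weak compactness and Mazur's lemma.)
\item\label{G3} A polynomial $f$ of degree at most $m$ satisfies $\|f\|_q\leq(q-1)^{m/2}\|f\|_2$ for $q\geq2$.
\item\label{G4} (Sudakov) If $\E h_K\leq1$, then $K$ contains an $r$-net of cardinality at most $\exp(C/r^2)$. In particular GB convex bodies are compact.
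\end{enumerate}
An essential supremum is the supremum of a countable subfamily. Hence every $h_K$ is an $L^1$-limit of support functions of polytopes. By moving their vertices slightly, we may take each of these polytopes inside some $\R^n$.

\subsection{Admissible functions.}\label{sec:adm}
We write $f^*$ for the Legendre transform of $f$. The bodies of revolution in (c) below are a familiar tool; see for instance \cite{AKM04}.

\begin{lemma}\label{lem:adm}
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item A function $f$ on $\R^n$ is admissible if and only if $f(x)=\max_{v\in K}(v\cdot x+c(v))$ for a convex body $K\subset\R^n$ and an upper semicontinuous concave $c:K\to[0,\infty)$. In that case $c\leq\E f$, and $0\leq f-x\cdot\nabla f\leq\E f$ almost everywhere.
\item Admissibility is preserved by limits in the Gaussian space $L^1$. If $f$ is admissible, $A$ is linear and $Z$ is a centred Gaussian vector, then $x\mapsto\E f(Ax+Z)$ is admissible.
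\item In the notation of (a), the convex body $K^N=\{(v,w)\in K\times\R^N:|w|\leq c(v)/\sqrt N\}$ satisfies $\|h_{K^N}-f\|_1\leq\sqrt{2/N}\,\E f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f$ be admissible and $f^*(v)<\infty$. For $\lambda\geq1$ we have $f(x)\geq f(\lambda x)/\lambda\geq v\cdot x-f^*(v)/\lambda$. Letting $\lambda\to\infty$ gives $f(x)\geq v\cdot x$ for all $x$. So the domain $K$ of $f^*$ is bounded and equals the closed set $\{f^*\leq0\}$. Take $c=-f^*$. The converse is clear. Taking expectations in $f(x)\geq v\cdot x+c(v)$ gives $c\leq\E f$, and $f-x\cdot\nabla f=c(\nabla f)$ wherever $f$ is differentiable.

(b) A sequence of convex functions that converges on a dense set converges locally uniformly \cite[Theorem 10.8]{Roc70}, which gives the first claim. For the second, $\theta\mapsto\E f(Ax+\theta Z)$ is even and convex. Thus for $\lambda\geq1$,
\[
\E f(\lambda Ax+Z)\leq\lambda\E f(Ax+Z/\lambda)\leq\lambda\E f(Ax+Z).
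\]

(c) With $\rho=|y|/\sqrt N$ we have $h_{K^N}(x,y)=\max_{v\in K}(v\cdot x+\rho c(v))$. This differs from $f(x)$ by at most $|\rho-1|\,\E f$, and $\E|\rho-1|\leq\E|\rho^2-1|\leq\sqrt{2/N}$.
\end{proof}

\subsection{The cone of shifted suprema.}\label{sec:closed}
Until Theorem \ref{thm:cone} is proved, $\cC$ denotes the set of integrable random variables of the form (iii). It is a convex cone. It contains all admissible functions and all functions $h_{K,c}$. For $\phi\in\cC$ put
\[
K_\phi=\{v\in\cH:X_v\leq\phi\},\qquad c_\phi(v)=\essinf(\phi-X_v)\quad(v\in K_\phi).
\]
The body $K_\phi$ already appears in \cite{Lon23}.

\begin{lemma}\label{lem:basic}
Let $\phi\in\cC$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $K_\phi$ is a GB convex body contained in the ball of radius $\sqrt{2\pi}\|\phi\|_1$. The function $c_\phi$ is concave, $0\leq c_\phi\leq\E\phi$, and $\phi=h_{K_\phi,c_\phi}$.
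\item $\phi\in\D^{1,2}$ and $D\phi\in K_\phi$. In particular $\phi\geq J_1\phi$.
\item $T_t\phi\geq e^{-t}\phi$ for all $t\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\phi=\sup_i(X_{v_i}+c_i)$. The set $K_\phi$ is closed and convex, and $h_{K_\phi}\leq\phi$. For $v\in K_\phi$ we have $\|v\|/\sqrt{2\pi}=\E(X_v)_+\leq\|\phi\|_1$. Moreover $v_i\in K_\phi$ and $c_i\leq c_\phi(v_i)$. This gives (a). The derivative of a finite maximum of the $X_{v_i}+c_i$ takes its values among the $v_i$, so (b) follows from \ref{G2} and $\E D\phi\in K_\phi$. Finally $T_t\phi\geq e^{-t}X_{v_i}+c_i\geq e^{-t}(X_{v_i}+c_i)$ for every $i$.
\end{proof}

\begin{proposition}\label{prop:closed}
Conditions (i), (iii) and (iv) of Theorem \ref{thm:cone} are equivalent. In particular $\cC$ is closed in $L^1$. Moreover, if $\phi\in\cC$ and the non-negative numbers
\[
\tau_n(\phi)=\E\phi-\sum_{i\leq n}\E\big[\phi\,(X_i^2-1)\big]
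\]
have infimum $0$, then $\phi$ is the support function of a GB convex body.
\end{proposition}
\begin{proof}
(iii)$\Rightarrow$(i). A finite shifted maximum is an admissible function on a finite-dimensional subspace. Apply Lemma \ref{lem:adm}(c) and monotone convergence.

(i)$\Rightarrow$(iv). The support function of a polytope in some $\R^{n'}$ is admissible. By Lemma \ref{lem:adm}(b), so are its conditional expectations and their $L^1$-limits.

(iv)$\Rightarrow$(iii). Write $f_n=\E[\phi\mid\cF_n]$. Then $f_n\in\cC$, $\|f_n\|_1\leq\|\phi\|_1$ and $f_n\to\phi$ in $L^1$. By Lemma \ref{lem:basic} and \ref{G2}, $\phi\in\D^{1,2}$ and $D\phi$ is bounded. Hence
\[
u_n:=Df_n=\Pi_n\E[D\phi\mid\cF_n]\longrightarrow D\phi\quad\text{in }L^2.
\]
By Lemma \ref{lem:adm}(a), the intercepts $b_n:=f_n-\sum_{i\leq n}X_i(u_n,e_i)$ take values in $[0,\E\phi]$. Integration by parts gives $\E b_n=\tau_n(\phi)$. Choose a subsequence along which $b_n$ converges weakly in $L^2$ to some $b\geq0$.

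For an event $A$ of positive probability, put $v_A=\E[D\phi\mid A]\in\cH$ and $c_A=\E[b\mid A]\geq0$. By convexity, for almost every $\omega$,
\[
f_n(y)\geq u_n(\omega)\cdot y+b_n(\omega)\qquad\text{for all }y\in\R^n.
\]
Averaging over $\omega\in A$ gives $f_n\geq X_{\E[u_n\mid A]}+\E[b_n\mid A]$. In the limit, $\phi\geq X_{v_A}+c_A$.

Let $\psi$ be the supremum of $X_{v_A}+c_A$ over the countably many events $A$ of the form ``$(X_1,\dots,X_n)$ lies in a given dyadic cube'', with $n\geq1$. Then $\psi\in\cC$ and $\psi\leq\phi$. It remains to prove that $\E\psi\geq\E\phi$.

Fix $n$, and let $\mathcal P_j$ be the partition defined by the cubes of $\R^n$ of side $2^{-j}$. For $A\in\mathcal P_j$, the variable $X_{v_A-\Pi_nv_A}$ is centred and independent of $A$. Also $\sum_A\mathbf 1_A\Pi_nv_A=\E[u_n\mid\mathcal P_j]$. Therefore
\[
\E\psi\geq\sum_{A\in\mathcal P_j}\E\big[\mathbf 1_A(X_{v_A}+c_A)\big]=\E b+\sum_{i\leq n}\E\big[X_i\,(\E[u_n\mid\mathcal P_j],e_i)\big].
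\]
Letting $j\to\infty$ gives $\E\psi\geq\E b+\E\phi-\E b_n$. Letting $n\to\infty$ along the subsequence gives $\E\psi\geq\E\phi$. Hence $\psi=\phi$.

If $\inf_n\tau_n(\phi)=0$, we can choose the subsequence so that $b=0$. (If some $\tau_n(\phi)$ vanishes, so do all later ones, because $\E[\phi(X_i^2-1)]\geq0$ by convexity.) Then every $c_A$ vanishes, and $\phi$ is the support function of the closed convex hull of the $v_A$.
\end{proof}

\subsection{Roofs.}\label{sec:roofs}
We now recover the pair $(K,c)$ from the random variable.

\begin{proposition}\label{prop:roof}
Let $K$ be a GB convex body, let $c:K\to[0,\infty)$ be bounded and concave, and put $\phi=h_{K,c}$. Then $K_\phi=K$, and $c_\phi(v)$ equals the right-hand side of \eqref{eq:roof} for every $v\in K$.
\end{proposition}
\begin{proof}
Clearly $K\subset K_\phi$. Consider a point of $K_\phi$. After a translation we may assume that it is $0$. Put $a=c_\phi(0)$, so that $\phi\geq a$.

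Choose a countable set $S\subset K$, stable under rational convex combinations, such that $\phi=\sup_{v\in S}g(v)$, where $g(v)=X_v+c(v)$. For $h\in\cH$, the Cameron--Martin theorem says that the laws of $(X_v+(v,h))_{v\in S}$ and $(X_v)_{v\in S}$ are equivalent. Hence almost surely
\begin{equation}\label{eq:CM}
\sup_{v\in S}\big(g(v)+(v,h)\big)\geq a\qquad\text{for all }h\in\cH.
\end{equation}
Indeed, this holds for a countable dense set of $h$, and the left-hand side is Lipschitz in $h$. Fix a sample for which \eqref{eq:CM} holds, $\sup_Sg<\infty$, and $g$ is concave along rational convex combinations. The closure $\Sigma$ of $\{(v,s):v\in S,\ s\leq g(v)\}$ in $\cH\times\R$ is then convex.

Suppose that $(0,a)\notin\Sigma$. By Hahn--Banach there are $h\in\cH$, $\lambda\geq0$ and $\eta>0$ such that $(v,h)+\lambda s\leq\lambda a-\eta$ on $\Sigma$. Since $s$ is bounded above on $\Sigma$, we may increase $\lambda$ slightly, at the cost of halving $\eta$, and assume $\lambda>0$. Dividing by $\lambda$ contradicts \eqref{eq:CM}.

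Thus there are $v_j\in S$ with $v_j\to0$ and $\liminf g(v_j)\geq a$. It follows that $0\in K$, and that $\phi_r:=\esssup_{w\in K,\,\|w\|\leq r}(X_w+c(w))$ satisfies $\phi_r\geq a$ for all $r>0$. On the other hand $\|D\phi_r\|\leq r$ by \ref{G2}. So by \ref{G1}, $\phi_r$ converges in $L^2$ to the constant $\lim_{r\to0}\E\phi_r$. As $\phi\geq\phi_r$, this constant is at most $a$.
\end{proof}

\begin{rem}\label{rem:osc}
Suppose that $K$ is Gaussian continuous, that is, $X$ has a version with continuous paths on $K$. Then $\E\sup_{w\in K,\,\|w-v\|\leq r}X_w\to0$, so the right-hand side of \eqref{eq:roof} is the upper semicontinuous envelope of $c$. For a general GB convex body, Proposition \ref{prop:roof} with $c=0$ shows that the roof of $h_K$ is half of the It\^o--Nisio oscillation of $X$ on $K$ \cite{IN68,Vit01}. This is the lowest roof over $K$.
\end{rem}

\section{The completion}\label{sec:completion}

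\subsection{Convergence of the gradients.}
The next lemma replaces the positivity of area measures.

\begin{lemma}\label{lem:pos}
If $\phi\in\cC$ and $0\leq g\in\D^{1,2}$, then $\beta(\phi,g)\geq0$. Consequently, if $\psi\leq\phi$ both lie in $\cC$, then
\begin{equation}\label{eq:mono}
0\leq\beta(\psi,\psi)\leq\beta(\phi,\psi)\leq\beta(\phi,\phi).
\end{equation}
\end{lemma}
\begin{proof}
By the chaos expansion and Lemma \ref{lem:basic}(c),
\[
\beta(\phi,g)=\sum_m(1-m)\E[J_m\phi\,J_mg]=\lim_{t\to0}\frac1t\E\big[(e^tT_t\phi-\phi)g\big]\geq0.
\]
For \eqref{eq:mono}, take $g=\phi-\psi$ and $g=\psi-J_1\psi$, and note that $\beta$ vanishes when one argument lies in the first chaos.
\end{proof}

Gradients are controlled by a truncation argument of the kind used for elliptic equations with measure data \cite{BM92}.

\begin{lemma}\label{lem:holder}
If $\phi,\psi\in\cC$ and $\|\phi\|_1,\|\psi\|_1\leq M$, then $\|\phi-\psi\|_{1,2}^2\leq CM^{3/2}\|\phi-\psi\|_1^{1/2}$.
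\end{lemma}
\begin{proof}
Let $f=\phi-\psi\neq0$, and let $g=\max(-\eta,\min(f,\eta))$ with $\eta>0$. Lemma \ref{lem:pos}, applied to $\eta\pm g$, gives $|\beta(\phi,g)|\leq\eta\E\phi\leq\eta M$, and likewise for $\psi$. Hence
\[
\E\big[\|Df\|^2\mathbf 1_{|f|<\eta}\big]=\E(Df,Dg)=\E[fg]-\beta(f,g)\leq4M\eta.
\]
By Lemma \ref{lem:basic} and Markov's inequality, $\E[\|Df\|^2\mathbf 1_{|f|\geq\eta}]\leq8\pi M^2\|f\|_1/\eta$. Take $\eta=(M\|f\|_1)^{1/2}$, and conclude with $\E f^2\leq\|f\|_1^2+\E\|Df\|^2$ and $\|f\|_1\leq2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Conditions (i), (iii) and (iv) are equivalent by Proposition \ref{prop:closed}. The implications (ii)$\Rightarrow$(i) and (v)$\Rightarrow$(iii) are clear, and (i)$\Rightarrow$(ii) follows from Lemma \ref{lem:holder}. If $\phi\in\cC$, then $\phi=h_{K_\phi,c_\phi}$, and Proposition \ref{prop:roof} applied to this pair shows that $c_\phi$ is a roof. If $\phi=h_{K,c}$ with $c$ a roof, the same proposition gives $(K,c)=(K_\phi,c_\phi)$.
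\end{proof}

\subsection{Points of the completion and of its boundary.}
On the affine space $\{\phi\in\D^{1,2}:\E\phi=1,\ J_1\phi=0\}$, the distances given by $|\cdot|_*$ and $\|\cdot\|_{1,2}$ are equivalent, and $\beta(\phi,\phi)=1-|\phi|_*^2$. The Klein model is the open unit ball of this space. Adding its Gromov boundary gives the closed unit ball, with the norm topology \cite[\S3.5]{DSU17}.

\begin{proof}[Proof of Theorem \ref{thm:completion}]
The map $\phi\mapsto\widehat\phi$ is continuous where $\E\phi>0$, and it sends such elements of $\cC$ into $\cC_1$. By Theorem \ref{thm:cone}, $\cC_1$ is closed and the normalised support functions of polytopes are dense in it. These polytopes may be taken of dimension at least $2$, since a segment is a limit of rectangles. So $\cC_1$ is the closure of $\iota(\K_2)$ in the closed unit ball. The completion is the part of $\cC_1$ where $\beta(\phi,\phi)>0$, and the boundary is the part where $\beta(\phi,\phi)=0$.

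Let $\phi\in\cC$ satisfy $\beta(\phi,\phi)=0$. Applying \eqref{eq:mono} to $\psi=X_v+c_\phi(v)$ gives $c_\phi(v)^2=0$ for all $v\in K_\phi$. Applying it to $\psi=h_\Delta$ shows that every triangle $\Delta\subset K_\phi$ has zero area. So $\phi$ is the support function of a point or a segment. Conversely, $\beta(\phi,\phi)=0$ for these. Next, $\widehat\phi=\widehat\psi$ means that $\phi=\lambda\psi+X_w$ for some $\lambda>0$ and $w\in\cH$. By uniqueness in Theorem \ref{thm:cone}, this means that the two roofed bodies are homothetic. This proves (a) and (b).

For (c), the functions $\tau_n$ are continuous, so $\{\inf_n\tau_n=0\}$ is a $G_\delta$ subset of the completion. It is contained in $\iota(\K_2)$ by Proposition \ref{prop:closed}. It is dense, since $\tau_n(h_P)=0$ for a polytope $P\subset\R^n$ by Euler's identity.

Geodesics of the Klein model are straight segments. So every point of $\co(\iota(\K_2)\cup\{O\})$ has the form $h_L+a$, with $L$ a GB convex body and $a\geq0$. Let $P$ be a polytope of positive dimension, let $v$ be a vertex of $P$, and for $s>0$ put
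\[
\phi_s=\max(h_P,X_v+s).
\]
By Proposition \ref{prop:roof}, $K_{h_L+a}=L$ for all $L$ and $a$. Since $h_P\leq\phi_s\leq h_P+s$, we get $K_{\phi_s}=P$. So if $\phi_s$ had the form $h_L+a$, then $\phi_s-h_P$ would be constant. But it takes each of the values $0$ and $s$ with positive probability. Hence $\widehat\phi_s$ lies outside the convex hull, and it tends to $\widehat h_P$ as $s\to0$.
\end{proof}

\begin{exm}\label{exm:cone}
Let $K_n$ be the convex hull of $e_1$ and the ball of radius $n^{-1/2}$ in $\mathrm{span}(e_2,\dots,e_{n+1})$. By the law of large numbers and Lemma \ref{lem:holder}, $h_{K_n}\to\phi=\max(X_1,1)$ in $\D^{1,2}$. The roofed body of $\phi$ is the segment $[0,e_1]$ with roof $c(te_1)=1-t$. So $\iota([K_n])$ converges to a point of the completion. This point lies outside $\co(\iota(\K_2)\cup\{O\})$, because $\phi-h_{K_\phi}=\max(X_1,1)-\max(X_1,0)$ is not constant.

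The proof of \cite[Theorem 1.4]{Lon23} treats the closed convex hull of the essential range as additive on the sum $D\phi=Dh_{K_\phi}+D(\phi-h_{K_\phi})$. This is the step that fails here.
\end{exm}

\section{Intrinsic volumes of higher degree}\label{sec:Vk}

\subsection{Mixed volumes on the cone.}
Let $X^1,\dots,X^k$ be independent copies of $X$. To $\phi=\sup_i(X_{v_i}+c_i)\in\cC$ we attach the random set
\[
\Gamma_k\phi=\overline{\co}\bigcup_i\Big((X^1_{v_i},\dots,X^k_{v_i})+c_iB^k\Big)\subset\R^k.
\]
For a unit vector $\theta$, the process $X^\theta=\sum_j\theta_jX^j$ is isonormal, and the support function of $\Gamma_k\phi$ at $\theta$ is the corresponding copy $\phi(X^\theta)$ of $\phi$. So $\Gamma_k\phi$ is almost surely a convex body, and it depends only on $\phi$. The map $\Gamma_k$ is additive, positively homogeneous and monotone. With $\kappa_k$ the volume of $B^k$ and $\vol$ the mixed volume in $\R^k$, put
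\[
\nu_k(\phi_1,\dots,\phi_k)=\kappa_k^{-1}\,\E\vol(\Gamma_k\phi_1,\dots,\Gamma_k\phi_k),\qquad\nu_k(\phi)=\nu_k(\phi,\dots,\phi),\qquad\nu_0=1.
\]
This form is symmetric, positively linear and monotone in each argument, and $\nu_1(\phi)=\E\phi$.

It is also $L^1$-continuous. Indeed, let $\phi_j\to\phi$ in $L^1$. Along a subsequence, the support functions of $\Gamma_k\phi_j$ converge almost surely on a countable dense set of directions, so the bodies converge in the Hausdorff metric. The body $\Gamma_k\phi_j$ lies in the ball of radius $\sqrt k\max_{l,\pm}|\phi_j(\pm X^l)|$. These radii are bounded in every $L^p$, by Lemma \ref{lem:basic} and \ref{G1}. The expected mixed volumes therefore converge.

For a GB convex body, Tsirelson's formula \cite{Tsi85} reads $V_k(K)=\frac{(2\pi)^{k/2}}{k!}\nu_k(h_K)$. So
\[
V_k(\phi):=\frac{(2\pi)^{k/2}}{k!}\nu_k(\phi)
\]
is the unique continuous extension of $V_k$ to $\cC$. By \eqref{eq:V2} and Lemma \ref{lem:holder}, $\nu_2=\beta$.

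For bodies in $\R^n$ with $n\geq k$, polarisation shows that $\nu_k(h_{K_1},\dots,h_{K_k})$ is a fixed positive multiple of the mixed volume of $K_1,\dots,K_k$ and $n-k$ unit balls. The Alexandrov--Fenchel inequalities \cite[\S\S7.3--7.4]{Sch14} thus pass to $\cC$ by density:
\begin{gather}
\nu_k(\phi,\psi,\chi_3,\dots,\chi_k)^2\geq\nu_k(\phi,\phi,\chi_3,\dots,\chi_k)\,\nu_k(\psi,\psi,\chi_3,\dots,\chi_k),\label{eq:AF}\\
\nu_k(\phi[k-i],\psi[i])^k\geq\nu_k(\phi)^{k-i}\nu_k(\psi)^i.\label{eq:Mink}
\end{gather}
Here $[i]$ means that an argument is repeated $i$ times.

We have $\Gamma_k1=B^k$, and the projections of the $\Gamma_k\phi_i$ to a fixed hyperplane have the joint law of the $\Gamma_{k-1}\phi_i$. The Cauchy--Kubota formula therefore gives
\begin{equation}\label{eq:down}
\nu_k(\phi_1,\dots,\phi_{k-1},1)=\nu_{k-1}(\phi_1,\dots,\phi_{k-1}).
\end{equation}
Taking $\psi=1$ in \eqref{eq:Mink}, we see that $\nu_k(\phi)^{1/k}$ is non-increasing in $k\geq1$.

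Since the constant $1$ is now available as a body, the classical descent of Alexandrov, Fenchel and Jessen applies.

\begin{proof}[Proof of Theorem \ref{thm:Vk}(b)]
The inequality follows from \eqref{eq:Mink} and the binomial expansion, and equality holds in the stated case. Conversely, equality forces equality in \eqref{eq:Mink} for every $i$. After rescaling $\psi$, the following property holds for $j=k$: all the numbers $\nu_j(\phi[j-i],\psi[i])$, $0\leq i\leq j$, have the same value $a_j>0$.

Suppose that it holds for some $j\geq2$. Fix $0\leq i\leq j-2$ and put $q(\cdot,\cdot)=\nu_j(\cdot,\cdot,\phi[j-2-i],\psi[i])$. For $r>0$, inequality \eqref{eq:AF} applied to $\phi+r$ and $\psi$ reads
\[
\big(a_j+rq(1,\psi)\big)^2\geq a_j\big(a_j+2rq(1,\phi)+r^2q(1,1)\big).
\]
Letting $r\to0$ gives $q(1,\psi)\geq q(1,\phi)$, and equality follows by symmetry. By \eqref{eq:down}, the numbers $\nu_{j-1}(\phi[j-1-i],\psi[i])$ are all equal. They are positive, since $\nu_{j-1}(\phi)\geq a_j^{(j-1)/j}$.

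So the property holds for $j=2$ and for $j=1$. That is, $\beta(\phi-\psi,\phi-\psi)=0$ and $\E(\phi-\psi)=0$. Hence $|\phi-\psi|_*=0$, and $\phi-\psi$ lies in the first chaos. The statement about bodies follows from $K_{h_K}=K$.
\end{proof}

\subsection{The Wills functional and Malliavin calculus.}
For an admissible function $f(x)=\max_{v\in K}(v\cdot x+c(v))$, consider its Moreau envelope
\begin{equation}\label{eq:Q}
Qf(x)=\min_y\big(f(y)+\tfrac12|x-y|^2\big)=\max_{v\in K}\big(v\cdot x+c(v)-\tfrac12|v|^2\big).
\end{equation}
Recall that $Qf$ is convex, that $\nabla Qf$ is $1$-Lipschitz with values in $K$, and that the minimum is attained at $y=x-\nabla Qf(x)$ \cite[\S31]{Roc70}.

\begin{lemma}\label{lem:wills}
Every admissible function $f$ satisfies $\displaystyle\sum_{k\geq0}\frac{\nu_k(f)}{k!}=\E e^{Qf}$.
\end{lemma}
\begin{proof}
For support functions this is a rescaling of Hadwiger's formula $\sum_kV_k(K)=\int e^{-\pi\,\mathrm{dist}(x,K)^2}dx$, in the Gaussian form of Tsirelson and Vitale \cite{Had75,Tsi85,Vit96}. Apply it to the bodies $K^N$ of Lemma \ref{lem:adm}(c). The left-hand sides converge by continuity of $\nu_k$ and the bound $\nu_k\leq\nu_1^k$. With $a=\E f$ and $\rho=|y|/\sqrt N$, we have
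\[
|Qh_{K^N}(x,y)-Qf(x)|\leq a|\rho-1|+\frac{a^2}{2N}.
\]
Since $\rho$ is independent of $x$ and $\E e^{\pm a|\rho-1|}\to1$, the right-hand sides converge as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Vk}(a)]
First let $f$ be smooth and admissible, with bounded Hessian. For $s>0$, the map $y\mapsto x=y+s\nabla f(y)$ is a diffeomorphism of $\R^n$, and
\[
Q(sf)(x)-\tfrac12|x|^2=sb(y)-\tfrac12|y|^2,\qquad b(y):=f(y)-y\cdot\nabla f(y).
\]
Changing variables in Lemma \ref{lem:wills} gives
\[
\sum_{k\geq0}\nu_k(f)\frac{s^k}{k!}=\E\big[\det(I+s\nabla^2f)\,e^{sb}\big].
\]
Both $b$ and $\nabla^2f$ are bounded, and $b+\tr\nabla^2f=f-\delta Df=p_1(f)$. So for small $s$ the integrand equals
\[
\exp\Big(\sum_{j\geq1}(-1)^{j-1}p_j(f)\frac{s^j}j\Big)=\sum_{k\geq0}\frac{s^k}{k!}\sum_{\sigma\in\mathfrak S_k}\sgn(\sigma)\prod_{z\text{ cycle of }\sigma}p_{|z|}(f).
\]
Comparing coefficients proves the formula for $f$, with $t=0$.

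For $j\geq2$, the trace $p_j$ is a bounded $j$-homogeneous polynomial in the Hilbert--Schmidt operator $D^2\phi$. By Meyer's inequalities, $p_1$ is continuous from $\D^{2,k}$ to $L^k$ \cite[\S1.5]{Nua06}. By H\"older's inequality, the expectation in the formula is therefore continuous on $\D^{2,k}$. If $\phi\in\cC\cap\D^{2,k}$, the functions $T_{1/n}\E[\phi\mid\cF_n]$ converge to $\phi$ in $\D^{2,k}$. They are smooth with bounded Hessian, and admissible by Lemma \ref{lem:adm}(b). So the formula holds for $\phi$, with $t=0$.

Finally, let $\phi\in\cC$ be arbitrary and $t>0$. Then $T_t\phi\in\cC$ by criterion (iv) and Lemma \ref{lem:adm}(b). Since $\phi\in L^k$, we also have $T_t\phi\in\D^{2,k}$. It remains to note that $V_k(T_t\phi)\to V_k(\phi)$ as $t\to0$.
\end{proof}

\section{Approximation in a fixed dimension}\label{sec:dim}

\subsection{Low-degree chaos.}
For a function $F$ on $\R^n$ and a subspace $E$, let $F_E$ be the Gaussian conditional expectation of $F$ given the component in $E$. This operation commutes with each $J_m$. Write $J_{\leq m}=J_0+\dots+J_m$.

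\begin{lemma}\label{lem:junta}
Let $K\subset\R^n$ be a convex body with $0\in K$ and $\E h_K\leq1$. Let $F$ be a $C^1$ function with $\nabla F\in K$. For every $m\geq1$ and $0<\eta\leq1/2$, there is a subspace $E$ with
\[
\dim E\leq(C/\eta)^{2m+4}\qquad\text{and}\qquad\|J_{\leq m}(F-F_E)\|_2\leq\eta.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic}, $K$ lies in the ball of radius $\sqrt{2\pi}$. By \ref{G4}, it contains an $\eta/2$-net $S$ with $|S|\leq e^q$, where $q=C/\eta^2\geq2$. Let $d=\lceil(4\pi e)^2q^m\eta^{-4}\rceil$; we may assume $d<n$. Let $E$ be spanned by $d$ leading eigenvectors of $\E[\nabla F\otimes\nabla F]$, and let $\Pi^\perp$ be the projection onto $E^\perp$. This matrix has trace at most $2\pi$, so
\[
\|(\Pi^\perp s)\cdot\nabla F\|_2\leq2\pi/\sqrt d\qquad(s\in K).
\]
Put $W=J_{\leq m-1}\Pi^\perp\nabla F=\Pi^\perp\nabla J_{\leq m}F$. By \ref{G3}, $\|s\cdot W\|_q\leq2\pi q^{m/2}/\sqrt d$ for $s\in S$. As $W$ is an orthogonal projection of $\nabla F$, and $\nabla F$ is always within $\eta/2$ of $S$,
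\begin{align*}
\|W\|_2^2=\E[\nabla F\cdot W]&\leq\frac\eta2\|W\|_2+\E\max_{s\in S}|s\cdot W|\\
&\leq\frac\eta2\|W\|_2+|S|^{1/q}\,\frac{2\pi q^{m/2}}{\sqrt d}\leq\frac\eta2\|W\|_2+\frac{\eta^2}2.
\end{align*}
Thus $\|W\|_2\leq\eta$. The Poincar\'e inequality in the variables of $E^\perp$, applied to $J_{\leq m}F$, gives $\|J_{\leq m}(F-F_E)\|_2\leq\|W\|_2$.
\end{proof}

\subsection{Smoothing the Moreau envelope.}
Replacing $h_K$ by $T_th_K$ costs about $t^{1/4}$ in $|\cdot|_*$ already for a segment, because of the kink. We smooth $Qh_K$ instead and then undo $Q$, in the spirit of Lasry and Lions \cite{LL86}. The cost is then $O(t^{1/2})$, and it can be read off the Wills functional.

\begin{proposition}\label{prop:approx}
For every $\phi\in\cC_1$ and $0<t\leq1/2$ there is a convex body $L$ such that
\[
\dim L\leq\exp\big(Ct^{-1}\log^2(1/t)\big),\qquad\|\phi-h_L\|_1\leq Ct,\qquad|\phi-h_L|_*\leq C\sqrt t.
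\]
\end{proposition}
\begin{proof}
By density we may assume that $\phi=h_K$ with $K\subset\R^n$. Then $0\in K$ and $|v|^2\leq2\pi$ on $K$.

\emph{Step 1: an outer approximation.} Put
\[
F=Qh_K,\qquad\Phi=e^tT_tF+\pi(e^t-1).
\]
We have $0\leq F\leq h_K$. For $v\in K$, $T_tF(x)\geq e^{-t}v\cdot x-|v|^2/2$, and hence $\Phi\geq F$. The function $\Phi$ is smooth, $\nabla\Phi=T_t\nabla F$ takes values in $K$, and $0\leq\nabla^2\Phi\leq e^{-t}I$. So $\Phi^*=+\infty$ outside $K$, and $c(v):=|v|^2/2-\Phi^*(v)$ is concave and upper semicontinuous. On $K$ we have $\Phi^*\leq F^*=|v|^2/2$, so $c\geq0$. By \eqref{eq:Q}, the admissible function $\psi(x)=\max_{v\in K}(v\cdot x+c(v))$ satisfies
\[
\psi\geq\phi,\qquad Q\psi=\Phi.
\]
By Lemma \ref{lem:wills}, Jensen's inequality for $T_t$, and \ref{G1},
\[
\sum_{k\geq1}\frac{\nu_k(\psi)-\nu_k(\phi)}{k!}=\E e^\Phi-\E e^F\leq e^{\pi(e^t-1)}\E\exp(e^tF)-\E e^F\leq Ct.
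\]
Every term on the left is non-negative, by monotonicity. The terms $k=1$ and $k=2$ give $\|\psi-\phi\|_1\leq Ct$ and $\beta(\psi,\psi)-\beta(\phi,\phi)\leq Ct$. By \eqref{eq:mono},
\[
-\beta(\psi-\phi,\psi-\phi)=2\beta(\phi,\psi)-\beta(\psi,\psi)-\beta(\phi,\phi)\leq\beta(\psi,\psi)-\beta(\phi,\phi).
\]
Therefore $|\psi-\phi|_*^2\leq Ct$.

\emph{Step 2: $\Phi$ depends on few directions.} Apply Lemma \ref{lem:junta} to $F$ with $\eta=t^2$ and $m=\lceil2t^{-1}\log(1/t)\rceil$. The resulting subspace has $\log\dim E\leq Ct^{-1}\log^2(1/t)$. Since $\|F-F_E\|_2\leq\sqrt{2\pi}$ by \ref{G1},
\[
\|\Phi-\Phi_E\|_2=e^t\|T_t(F-F_E)\|_2\leq e^t\big(\eta+\sqrt{2\pi}\,e^{-mt}\big)\leq Ct^2.
\]

\emph{Step 3: so does $\psi$.} On $E\oplus E^\perp\oplus E^\perp$, with coordinates $x=(x_0,x_1,x_2)$, put $\psi_i(x)=\psi(x_0,x_i)$ and $\Phi_i(x)=\Phi(x_0,x_i)$ for $i=1,2$. Then $Q\psi_i=\Phi_i$. The map $x\mapsto y=x-\nabla\Phi_1(x)$ is a diffeomorphism with Jacobian at most $1$. By \eqref{eq:Q},
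\[
\psi_1(y)=\Phi_1(x)-\tfrac12|x-y|^2,\qquad\psi_2(y)\geq\Phi_2(x)-\tfrac12|x-y|^2.
\]
The ratio of the Gaussian densities at $y$ and at $x$ is at most $e^{x\cdot\nabla\Phi_1(x)}\leq e^{h_K(x_0,x_1)}$. Changing variables,
\[
\E(\psi_1-\psi_2)_+\leq\E\big[|\Phi_1-\Phi_2|\,e^{h_K(x_0,x_1)}\big]\leq\sqrt2\,\|\Phi-\Phi_E\|_2\,\|e^{h_K}\|_2\leq Ct^2.
\]
By Jensen's inequality and symmetry, $\|\psi-\psi_E\|_1\leq\E|\psi_1-\psi_2|\leq Ct^2$.

\emph{Step 4: back to a body.} The function $\psi_E$ is admissible on $E$. Lemma \ref{lem:adm}(c) with $N=\lceil t^{-4}\rceil$ gives a convex body $L$ with $\dim L\leq\dim E+N$ and $\|\psi-h_L\|_1\leq Ct^2$. By Lemma \ref{lem:holder}, $|\psi-h_L|_*^2\leq Ct$. Combine this with Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
In Proposition \ref{prop:approx}, $\E h_L>0$ for small $t$, and
\[
|\widehat h_L-h_L|_*=|1-\E h_L|\,|\widehat h_L|_*\leq Ct.
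\]
Taking $t$ to be a small multiple of $\eps^2$ gives the upper bound.

For the lower bound, let $d=d(\eps)$ and $\phi=w^{-1}\max_{i\leq2d}|X_i|$, where $w=\E\max_{i\leq2d}|X_i|\leq\sqrt{2\log(4d)}$. Then $\phi\in\cC_1$, and $D\phi$ is uniformly distributed on the vectors $\pm e_i/w$, $i\leq2d$. If $\dim L\leq d$, then $\widehat h_L$ is the support function of a body containing $0$. So $D\widehat h_L$ takes values in a subspace $E$ of dimension at most $d$. Writing $\Pi^\perp$ for the projection onto $E^\perp$,
\[
|\phi-\widehat h_L|_*^2\geq\frac12\E\|D\phi-D\widehat h_L\|^2\geq\frac1{4dw^2}\sum_{i\leq2d}\|\Pi^\perp e_i\|^2\geq\frac1{4w^2}\geq\frac1{8\log(4d)}.
\]
Hence $\log(4d)\geq\eps^{-2}/8$.

The group $O(\cH)$ acts isometrically on $\cC_1$ through $X_v\mapsto X_{Uv}$. For fixed $d$, the points $\widehat h_L$ with $L\subset\R^d$ form a compact set, by Blaschke's selection theorem and Lemma \ref{lem:holder}. Since $d(\eps)<\infty$ for all $\eps$, the set $\cC_1$ is totally bounded for the pseudodistance $\inf_U|\phi-U\psi|_*$. Given a sequence, extract a subsequence whose $j$-th and $(j+1)$-th terms are at pseudodistance less than $2^{-j}$. Rotating the terms one after another yields a Cauchy sequence, which converges because $\cC_1$ is complete.

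Finally, the action fixes $O$. So a bounded sequence of similarity classes lifts to a sequence with $\sup_j|\phi_j|_*<1$, and the limit just constructed lies in $\overline{\iota(\K_2)}$. This proves properness.
\end{proof}

\begin{rem}
The cross-polytopes used for the lower bound satisfy $|\phi|_*\leq1/w$, so they converge to $O$. The estimates of Theorem \ref{thm:dim} therefore hold for the hyperbolic distance on every ball centred at $O$, with constants depending on its radius.
\end{rem}

\end{document}
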